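\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{cnd}{Condition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\convp}{\stackrel{\mathrm{P}}{\rightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Smooth and match estimation for systems of ordinary differential
equations: the exact bandwidth range, and efficiency without numerical
integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gugushvili and Klaassen proved that the smooth and match estimator of the
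parameter of a system of ordinary differential equations is
$\sqrt n$-consistent for bandwidths $n^{-\gamma}$ with
$1/(2\alpha)<\gamma<1/6$, if the errors are Gaussian and the kernel has order
$\alpha\ge4$. We determine the exact range of $\gamma$, for all $\alpha\ge2$
and errors with finite variance. Under their conditions on the system and the
design it is $[1/(2\alpha),1/4]$. It is $[1/(2\alpha),1/3]$ if the design is
equidistant or the system is slightly smoother, and $[1/(2\alpha),1/2]$ for
smooth systems of gradient type. The upper endpoints cannot be improved, nor
can the lower one if the kernel has exact order $\alpha$. At $\gamma=1/3$ the
area swept out by the smoothed noise enters the limit distribution. We also
show that one additional linear matching step attains the least squares
asymptotics, without numerical integration of the system and without
undersmoothing.
\end{abstract}

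\section{Brief introduction}

Let $x$ solve the $d$-dimensional system
\begin{equation}\label{system}
x'(t)=F(x(t),\theta),\quad t\in[0,1],\qquad x(0)=\xi,
\end{equation}
where $\theta\in\Theta\subset\R^p$ is unknown, and suppose that the vectors
\[
Y_i=x(t_i)+\epsilon_i,\qquad i=1,\ldots,n,
\]
are observed. Put $\Delta_i=t_i-t_{i-1}$ and $K_b=b^{-1}K(\cdot/b)$, where $K$
is a kernel and $b=b_n$ a bandwidth. The smooth and match estimator (SME) of
Gugushvili and Klaassen \cite{GK} is
\begin{equation}\label{sme}
\hat\theta_n=\mathop{\arg\min}_{\eta\in\Theta}
\int_0^1|\hat x'(t)-F(\hat x(t),\eta)|^2w(t)\dd t,
\qquad
\hat x(t)=\sum_{i=1}^n\Delta_iK_b(t-t_i)Y_i,
\end{equation}
with $w$ a weight function. It can be computed without solving
\eqref{system}. The main theorem of \cite{GK} states that
\begin{equation}\label{rootn}
\sqrt n(\hat\theta_n-\theta)=O_P(1)
\end{equation}
if the errors are Gaussian, $x\in C^\alpha$, $K$ has order $\alpha\ge4$, and
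$b\asymp n^{-\gamma}$ with $1/(2\alpha)<\gamma<1/6$.

Our main result gives the exact range of $\gamma$ for which \eqref{rootn} is
guaranteed (Theorems \ref{main} and \ref{sharp}). For an equidistant design
this range is $1/(2\alpha)\le\gamma\le1/3$, for every $\alpha\ge2$ and all
errors with finite variance. It includes bandwidths for which $\hat x'$ is not
even consistent. We then turn the SME into an efficient estimator, still
without solving \eqref{system} (Theorem \ref{efficient}).

\section{Introduction}

Matching the derivative of a smoother to the right-hand side of
\eqref{system} goes back to \cite{BR} and \cite{Varah}. Its asymptotics were
studied for splines in \cite{Brunel} and for kernels in \cite{GK}. A Bayesian
spline version with $o(n^{1/8})$ knots is treated in \cite{BG}. In \cite{GK}
and \cite{BG} the remainder of the linearisation is bounded by the square of
the error in the estimated derivative. For kernels this square has order at
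least $1/(nb^3)$, which explains the restriction $\gamma<1/6$.

Weaker conditions have since been obtained for other estimators. Dattner and
Klaassen \cite{DK} match the integrated form of \eqref{system}, for systems
that are linear in a function of the parameter. They prove
$\sqrt n$-consistency for errors with finite variance and allow a bandwidth of
order $n^{-1/3}$. Hall and Ma \cite{HM} select the tuning parameter together
with $\theta$, and Brunel, Clairon and d'Alch\'e-Buc \cite{BCA} use the weak
form of \eqref{system}. These results do not say for which bandwidths
\eqref{sme} works, and we know of no earlier necessary conditions for
\eqref{rootn}.

The efficiency of least squares is attained by generalised profiling
\cite{Ramsay,QZ}, which computes an approximate solution of \eqref{system} for
each trial parameter. It is also attained by the one-step estimator of Dattner
and Gugushvili \cite{DG}, which starts from a $\sqrt n$-consistent estimator
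and integrates the system and its sensitivity equations once. Our efficient
estimator evaluates $F$ and its first derivatives only along the smoothed
curve, and its starting values need only converge faster than $n^{-1/4}$.

Several ingredients have antecedents. For kernel estimators of average
derivatives, Cattaneo, Crump and Jansson showed that at small bandwidths a
quadratic term contributes to the variance \cite{CCJ14} and that nonlinearity
causes a bias \cite{CCJ13}. Both effects occur here. What is specific to
\eqref{sme} is that its estimating equation contains a line integral along
$\hat x$. The variation of that integral involves $\hat x'$ only through an
antisymmetric matrix. Together with the Efron--Stein inequality
\cite{ES,Steele}, this lets us work with two derivatives of $F$ and two moments
of the errors. The efficient estimator combines quasilinearisation \cite{BK}
with covariance weighting of weak-form residuals, as in \cite{BCA,BMD,Rummel}.
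Our contribution there is a choice of residuals and test functions for which
efficiency can be proved.

Section \ref{results} states the conditions and results, and Section
\ref{discussion} discusses them. The proofs are in Section \ref{proofs}, and
two auxiliary lemmas are in the Appendix.

\section{Results}\label{results}

We write $|\cdot|$ for the Euclidean and the operator norm, $F_x$ and
$F_\theta$ for the Jacobian matrices of $F$, and $\partial g$ for the Jacobian
matrix of a vector field $g$. The argument $t$ is often omitted in integrals.

\begin{cnd}\label{cdesign}
The times $0\le t_1<\cdots<t_n\le1$ are deterministic. With $t_0=0$ and
$t_{n+1}=1$, there is a constant $c_0$ such that $\Delta_i\le c_0/n$ for
$i=1,\ldots,n+1$.
\end{cnd}

The bound on the first and last gaps is implicit in the proof of Lemma A.1 of
\cite{GK}. The upper bound on the density of the design imposed there is not
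needed.

\begin{cnd}\label{cerrors}
The vectors $\epsilon_i$ are i.i.d.\ with mean zero and finite covariance
matrix $\Sigma$.
\end{cnd}

\begin{cnd}\label{csystem}
The set $\Theta$ is compact and $\theta$ is an interior point. The function $F$
and its derivatives of first and second order are continuous on
$\R^d\times\Theta$. The solution $x$ exists on $[0,1]$ and is of class
$C^\alpha$ for an integer $\alpha\ge2$.
\end{cnd}

Since $F\in C^2$ implies $x\in C^3$, the smoothness requirement on $x$ is void
for $\alpha\le3$.

\begin{cnd}\label{ckernel}
The kernel $K\in C^2(\R)$ is symmetric and vanishes outside $[-1,1]$. It
satisfies $\int K=1$ and $\int u^jK(u)\dd u=0$ for $1\le j<\alpha$.
\end{cnd}

Put $A(t)=F_x(x(t),\theta)$ and $G(t)=F_\theta(x(t),\theta)$.

\begin{cnd}\label{cweight}
The function $w\ge0$ is of class $C^1$ and vanishes outside
$(\delta,1-\delta)$ for some $\delta>0$. The function
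$M(\eta)=\int w|F(x,\eta)-F(x,\theta)|^2\dd t$ is positive for $\eta\ne\theta$,
and $J=\int wG^\T G\dd t$ is nonsingular.
\end{cnd}

\begin{cnd}\label{cband}
The bandwidth satisfies $b\asymp n^{-\gamma}$ with $0<\gamma<1$. If
$\gamma>1/2$, the errors have moments of all orders.
\end{cnd}

Conditions \ref{cdesign}--\ref{cband} are assumed throughout. Values
$\gamma>1/2$ occur only in the negative results. We begin with the smoother.
Write $m=\E\hat x$, $Z=\hat x-m$ and $\kappa=\int u^\alpha K(u)\dd u/\alpha!$.

\begin{prop}\label{smoother}
Uniformly on $[b,1-b]$,
\begin{gather*}
m-x=\kappa b^\alpha x^{(\alpha)}+o(b^\alpha)+O\Bigl(\frac1{nb}\Bigr),\qquad
m'-x'=O\Bigl(b^2+\frac1{nb^2}\Bigr),\\
\E|Z|^2=O\Bigl(\frac1{nb}\Bigr),\qquad \E|Z'|^2=O\Bigl(\frac1{nb^3}\Bigr).
\end{gather*}
Moreover, $\sup_{[b,1-b]}|\hat x-x|\convp0$.
\end{prop}

The range of bandwidths depends on the following vector fields and their
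curls:
\[
g_k(y)=\frac{\partial F}{\partial\theta_k}(y,\theta),\qquad
\Omega_k=(\partial g_k)^\T-\partial g_k,\qquad k=1,\ldots,p.
\]
For $\beta\in[0,1]$ we say that $(\mathrm H_\beta)$ holds if every
$\partial g_k$ is locally H\"older continuous with exponent $\beta$. Thus
$(\mathrm H_0)$ is no restriction. Condition \ref{csystem} implies
$(\mathrm H_1)$ if $F$ is affine in the parameter.

We call the system of \emph{gradient type} if $F_x(y,\eta)-F_x(y,\theta)$ is
symmetric for all $y$ and $\eta$. In that case all $\Omega_k$ vanish. Every
scalar equation is of gradient type.

\begin{prop}\label{consistency}
If $\gamma\le1/3$ or the system is of gradient type, then
$\hat\theta_n\convp\theta$.
\end{prop}

Let $\Lambda=-(wG)'-wA^\T G$, and define $L_n,Q_n\in\R^p$ by
\[
L_n=\sum_{i=1}^n\Delta_i\Lambda(t_i)^\T\epsilon_i,\qquad
Q_{n,k}=\frac12\int w\,Z^\T\Omega_k(x)Z'\dd t.
\]
The term $L_n$ corresponds to the linear functional in \cite{GK}. The term
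$Q_n$ is a weighted signed area swept out by the curve $Z$. Set
\[
r_n=\begin{cases}
n^{-1/2}&\text{if the system is of gradient type},\\
n^{-1/2}+n^{-1}b^{-3/2}&\text{otherwise}.
\end{cases}
\]

\begin{prop}\label{representation}
If $\hat\theta_n\convp\theta$, then
\begin{equation}\label{rep}
\bigl(J+o_P(\sqrt n\,r_n)\bigr)(\hat\theta_n-\theta)=\mu_n+L_n+Q_n+o_P(r_n),
\end{equation}
where $\mu_n$ is the deterministic vector defined in \eqref{defS} below.
\end{prop}

The next two propositions describe the right-hand side. With
$\widetilde K=(K*K)'$, put
\begin{gather*}
B=\kappa\int\Lambda^\T x^{(\alpha)}\dd t,\qquad
V_1=\int\Lambda^\T\Sigma\Lambda\dd t,\\
(V_2)_{kl}=\frac12\int\widetilde K(u)^2\dd u
\int w^2\tr\bigl(\Omega_k(x)\Sigma\Omega_l(x)^\T\Sigma\bigr)\dd t.
\end{gather*}

\begin{prop}\label{random}
The vectors $L_n$ and $Q_n$ are centred and uncorrelated, with
$\E|L_n|^2=O(n^{-1})$ and $\E|Q_n|^2=O(n^{-2}b^{-3})$. Furthermore:
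\begin{enumerate}
\item[(i)] If $t_i=i/n$, then $n\Cov L_n\to V_1$ and $n^2b^3\Cov Q_n\to V_2$.
\item[(ii)] If $\Sigma$ is nonsingular and $w\Omega_k(x)\not\equiv0$, then
$\liminf n^2b^3\Var Q_{n,k}>0$.
\item[(iii)] Let $u\in\R^p$. If the variance of $u^\T(L_n+Q_n)/r_n$ tends to
$\sigma_*^2$ along a subsequence, then this variable converges in distribution
to $N(0,\sigma_*^2)$ along that subsequence.
\end{enumerate}
\end{prop}

\begin{prop}\label{bias}
\textup{(i)} If $\gamma\le1/3$, then
$\mu_n=b^\alpha B+\nu_n+o(b^\alpha+n^{-1/2})$, where
$\nu_n=O(n^{-1}b^{\beta-2})$ under $(\mathrm H_\beta)$, and $\nu_n=O(n^{-1})$
if $t_i=i/n$.

\textup{(ii)} If the system is of gradient type and $(\mathrm H_1)$ holds, then
$\mu_n=O(b^\alpha+(nb)^{-1})$.
\end{prop}

We can now state the main result.

\begin{thm}\label{main}
Consider any of the following three cases:
\begin{enumerate}
\item[(a)] $(\mathrm H_\beta)$ holds, and $\gamma^*=\min\{1/(4-2\beta),1/3\}$;
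\item[(b)] $t_i=i/n$, and $\gamma^*=1/3$;
\item[(c)] the system is of gradient type, $(\mathrm H_1)$ holds, and
$\gamma^*=1/2$.
\end{enumerate}
If $1/(2\alpha)\le\gamma\le\gamma^*$, then
$\sqrt n(\hat\theta_n-\theta)=O_P(1)$. If both inequalities are strict, then
$\hat\theta_n-\theta=J^{-1}L_n+o_P(n^{-1/2})$. In case \textup{(b)}, if
$\sqrt n\,b^\alpha\to c_1<\infty$ and $(nb^3)^{-1}\to c_2<\infty$, then
\begin{equation}\label{limit}
\sqrt n(\hat\theta_n-\theta)\rightsquigarrow
N\bigl(c_1J^{-1}B,\;J^{-1}(V_1+c_2V_2)J^{-1}\bigr).
\end{equation}
\end{thm}

Case (a) with $\beta=0$ and $\gamma^*=1/4$ requires nothing beyond the standing
conditions, and it contains Theorem 3.1 of \cite{GK}. The converse is as
follows.

\begin{thm}\label{sharp}
Property \eqref{rootn} fails in each of the following situations.
\begin{enumerate}
\item[(i)] $\gamma<1/(2\alpha)$ and $B\ne0$.
\item[(ii)] $\gamma>1/3$, $\Sigma$ is nonsingular, and
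$w\Omega_k(x)\not\equiv0$ for some $k$.
\item[(iii)] $0<\beta<1/2$, $1/(4-2\beta)<\gamma\le1/3$, the errors are standard
normal, the system is \eqref{rough}, which satisfies $(\mathrm H_\beta)$, and
the design is \eqref{roughdesign}.
\item[(iv)] $\gamma>1/2$, the errors are standard normal, $t_i=i/n$, and the
equation is $x'=\theta x$ with $\theta=\xi=1$.
\end{enumerate}
Consequently, in each case of Theorem \ref{main} and for each
$\gamma\in(\gamma^*,1)$, there is a model belonging to that case for which
\eqref{rootn} fails. If $\kappa\ne0$, the same holds for each
$\gamma\in(0,1/(2\alpha))$. These models satisfy the conditions of \cite{GK} on
the design, the errors and the system.
\end{thm}

We turn to efficiency. Let $\tilde x_i$ and $\tilde\theta\in\Theta$ be any
estimators of $x(t_i)$ and $\theta$, computed from the same data, such that
with $e_i=\tilde x_i-x(t_i)$,
\begin{equation}\label{pilot}
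\sum_{i=1}^n\Delta_i|e_i|^2+|\tilde\theta-\theta|^2=o_P(n^{-1/2}),\qquad
\sum_{i=2}^n|e_i-e_{i-1}|=o_P(1).
\end{equation}
Let $\tilde F_i,\tilde A_i,\tilde G_i$ be the values of $F,F_x,F_\theta$ at
$(\tilde x_i,\tilde\theta)$. With $Y_0=\xi$, define the residuals
\[
R_i(\eta)=Y_i-Y_{i-1}-\Delta_i\bigl\{\tilde F_i+\tilde A_i(Y_i-\tilde x_i)
+\tilde G_i(\eta-\tilde\theta)\bigr\},\qquad i=1,\ldots,n.
\]
Divide $\{1,\ldots,n\}$ into $N$ blocks of at most $2n/N$ consecutive indices.
Let $\Phi_N$ be the space of sequences $\varphi_1,\ldots,\varphi_{n+1}\in\R^d$
such that $\varphi_{n+1}=0$ and
\[
\varphi_i-\varphi_{i+1}=u_l/n+\Delta_iv_l\quad\text{for $i$ in block $l$},
\]
for some vectors $u_l,v_l$. If $\xi$ is unknown, we also require $\varphi_1=0$,
so that $Y_0$ is not used. For $t_i=i/n$ these sequences are piecewise linear.
Define
\begin{equation}\label{bar}
\bar\theta_n=\mathop{\arg\min}_{\eta\in\R^p}\ \max_{0\ne\varphi\in\Phi_N}
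\frac{\bigl(\sum_{i=1}^n\varphi_i^\T R_i(\eta)\bigr)^2}
{\sum_{i=1}^n|\varphi_i-\varphi_{i+1}-\Delta_i\tilde A_i^\T\varphi_i|^2}.
\end{equation}
This is a linear generalised least squares problem with at most $2dN$
equations. Its explicit solution appears in \eqref{gls}.

To describe the limit, let $s$ be a $d\times p$ matrix solution of the
sensitivity equation $s'=As+G$. If $\xi$ is known, take $s(0)=0$. Otherwise
choose $s(0)$ to minimise $\sum_i\tr s(t_i)^\T s(t_i)$. Put
$\mathcal I_n=n^{-1}\sum_is(t_i)^\T s(t_i)$.

\begin{thm}\label{efficient}
Assume \eqref{pilot}, and let $N\to\infty$ with $N\le\sqrt n$. Then
$\mathcal I_n^{-1}=O(1)$, the estimator $\bar\theta_n$ is well defined with
probability tending to one, and
\begin{equation}\label{effrep}
\bar\theta_n-\theta=\mathcal I_n^{-1}\frac1n\sum_{i=1}^ns(t_i)^\T\epsilon_i
+o_P(n^{-1/2}).
\end{equation}
If $1/6<\gamma<1/3$, then \eqref{pilot} holds for $\tilde\theta=\hat\theta_n$
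and $\tilde x_i=\hat x((t_i\vee b)\wedge(1-b))$.
\end{thm}

The right-hand side of \eqref{effrep} is the usual first order expansion of the
nonlinear least squares estimator, cf.\ \cite{Jennrich}, with $\xi$ as a
nuisance parameter if it is unknown. For $N(0,\sigma^2I_d)$ errors its leading
term has covariance $\sigma^2\mathcal I_n^{-1}/n$, which is the Cram\'er--Rao
bound. Any other known nonsingular $\Sigma$ reduces to this case by a linear
change of the state variable.

\section{Discussion}\label{discussion}

By Theorem \ref{main}, the choice $b\asymp n^{-1/4}$ always gives
\eqref{rootn}. It works for nonnegative kernels and requires no knowledge of
the smoothness of $x$. Theorem \ref{efficient} also admits the usual curve
estimation bandwidth $b\asymp n^{-1/5}$ for such kernels, although the SME
itself is then not $\sqrt n$-consistent when $B\ne0$.

The three upper endpoints have different causes. The endpoint $1/3$ is due to
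the variance of the area $Q_n$, so no deterministic bias correction can remove
it. It is exact for each individual system with nonzero curl, provided
$\Sigma$ is nonsingular. For instance, in the Lotka--Volterra example of
\cite{GK} one has $g_2(y)=(-y_1y_2,0)^\T$, whose curl is nonzero when
$y_1\ne0$. For that system the largest admissible $\gamma$ is $1/3$ on every
design.

The endpoint $1/2$ is due to a bias of order $1/(nb)$ caused by nonlinearity.
The endpoint $1/(4-2\beta)$ is due to a resonance between an irregular design
and a rough derivative $\partial g_k$. It shows that $1/3$ cannot be reached
under the conditions of \cite{GK} alone.

The maximisation in \eqref{bar} may be viewed as a Galerkin approximation of
the best test function. Every test function gives an estimating equation with
negligible bias, so the quality of this approximation affects only the
variance. This is why $N$ may grow arbitrarily slowly, whereas a numerical
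solution used in least squares generally has to be accurate to $o(n^{-1/2})$.

As in \cite{GK}, all components of $x$ must be observed and the design is
deterministic. We make no claims about finite samples.

\section{Proofs}\label{proofs}

The symbol $\lesssim$ denotes an inequality up to a constant independent of
$n$, and $n$ is taken large. Put $a_i(t)=\Delta_iK_b(t-t_i)$, so that
$Z=\sum_ia_i\epsilon_i$. The function $a_i$ vanishes outside $[t_i-b,t_i+b]$,
and since $nb\to\infty$,
\begin{equation}\label{weights}
|a_i|\lesssim\Delta_i/b,\qquad|a_i'|\lesssim\Delta_i/b^2,\qquad
\sum_{i:|t_i-t|\le2b}\Delta_i\lesssim b.
\end{equation}
A superscript $(i)$ means that $\epsilon_i$ has been replaced by zero. By
truncating and centring we can write, for any $\rho>0$,
\begin{equation}\label{split}
\epsilon_i=\epsilon_i^\circ+\epsilon_i^\bullet,
\end{equation}
where both parts are centred functions of $\epsilon_i$, the first is bounded,
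and $\E|\epsilon_i^\bullet|^2\le\rho^2$.

For a system of gradient type, $F(\cdot,\eta)-F(\cdot,\theta)$ is the gradient
of
\[
v(y,\eta)=\int_0^1\bigl(F(\lambda y,\eta)-F(\lambda y,\theta)\bigr)^\T y\dd\lambda .
\]
Write $v(y_1,\eta)-v(y_0,\eta)$ as a line integral and differentiate in $\eta$.
This shows that, for $\eta$ near $\theta$, the first and second
$\eta$-derivatives of $F$ are the gradients in $y$ of those of $v$.

\begin{proof}[Proof of Proposition \ref{smoother}]
If $\phi(1)=0$, then $\sum_{i\le n}\Delta_i\phi(t_i)$ differs from
$\int_0^1\phi$ by at most $c_0/n$ times the total variation of $\phi$. Apply
this to $K_b(t-\cdot)x$ and $K_b'(t-\cdot)x$. On $[b,1-b]$ we obtain
\[
m=K_b*x+O(1/(nb)),\qquad m'=K_b*x'+O(1/(nb^2)).
\]
Taylor's formula gives the first two assertions, because
$x\in C^\alpha\cap C^3$. The variance bounds follow from \eqref{weights}.

Let $W(s)=\sum_{t_i\le s}\Delta_i\epsilon_i$. Then
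$Z(t)=\int K_b'(t-s)W(s)\dd s$ and $\int K_b'=0$. Hence
\[
\sup_{[b,1-b]}|Z|\lesssim b^{-1}\max_{0\le l\le1/b}\
\sup_{lb\le s\le(l+1)b}|W(s)-W(lb)|.
\]
By Lemma \ref{moments} and \eqref{weights}, for $q\ge2$,
\[
\E\sup_{[b,1-b]}|Z|^q\lesssim b^{-1}(nb)^{-q/2}\,\E|\epsilon_1|^q.
\]
If $\gamma>1/2$, this tends to zero for large $q$. If $\gamma\le1/2$, apply the
bound with $q=4$ to $\epsilon^\circ$ and with $q=2$ to $\epsilon^\bullet$. The
first bound tends to zero and the second is $O(\rho^2)$, where $\rho$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{consistency}]
The criterion in \eqref{sme}, minus its value at $\theta$, equals
\[
-2\int w\bigl(F(\hat x,\eta)-F(\hat x,\theta)\bigr)^\T\hat x'\dd t
+\int w\bigl(|F(\hat x,\eta)|^2-|F(\hat x,\theta)|^2\bigr)\dd t .
\]
By Proposition \ref{smoother} and Lemma \ref{line}, this converges in
probability, uniformly in $\eta$, to the same expression with $x$ in place of
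$\hat x$. That expression is $M(\eta)$. As $M$ is continuous on the compact set
$\Theta$ and has the unique minimiser $\theta$, consistency follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{representation}]
\emph{Step 1: the estimating equation.} Put
\[
U_n(\eta)=\int wF_\theta(\hat x,\eta)^\T\bigl(\hat x'-F(\hat x,\eta)\bigr)\dd t.
\]
Then $U_n(\hat\theta_n)=0$ with probability tending to one. The Jacobian matrix
of $U_n$ has entries
\[
\int w\bigl\{F_{\theta_k\theta_l}^\T(\hat x'-F)-F_{\theta_k}^\T F_{\theta_l}\bigr\}\dd t,
\]
with $F$ and its derivatives evaluated at $(\hat x,\eta)$. By Lemma \ref{line},
replacing $\hat x$ by $x$ changes this matrix by $o_P(\sqrt n\,r_n)$, uniformly
for $\eta$ near $\theta$. The resulting matrix is continuous in $\eta$ and
equals $-J$ at $\theta$. Integrating along the segment from $\theta$ to
$\hat\theta_n$ shows that $U_n(\theta)$ equals the left-hand side of
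\eqref{rep}.

Multiply $f=F(\cdot,\theta)$ and the $g_k$ by a smooth compactly supported
function that equals one near $x([0,1])$. For a system of gradient type,
multiply the potential of $g_k$ instead, so that $g_k$ remains a gradient. We
keep the notation $f,g_k,\Omega_k$. Now $f\in C^2$ and $g_k\in C^1$ have compact
support, and $(\mathrm H_\beta)$, if assumed, holds globally. Define
\begin{equation}\label{defS}
S_k(z)=\int w\,g_k(z)^\T\bigl(z'-f(z)\bigr)\dd t,\qquad \mu_{n,k}=\E S_k(\hat x).
\end{equation}
By Proposition \ref{smoother}, $U_{n,k}(\theta)=S_k(\hat x)$ with probability
tending to one. Fix $k$, drop it from the notation, and let $\ell$ be the $k$th
column of $\Lambda$. It suffices to prove that
\begin{equation}\label{varT}
\Var T=o(r_n^2),\qquad T=S(\hat x)-L_n-Q_n .
\end{equation}
Indeed, $\epsilon_i^\T\Omega\epsilon_i=0$, so $Q_n$ contains only products of
distinct errors. Hence $T$ is square integrable and $\E T=\mu_n$.

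\emph{Step 2: the effect of one error.} For $C^1$ curves $z$ and $h$,
integration by parts gives
\begin{equation}\label{variation}
\frac{\mathrm d}{\mathrm d\lambda}S(z+\lambda h)\Big|_{\lambda=0}
=\int h^\T\bigl\{\psi(t,z)+w\,\Omega(z)(z'-x')\bigr\}\dd t,
\end{equation}
where
\[
\psi(t,y)=w(t)\Omega(y)x'(t)-w'(t)g(y)-w(t)\nabla(g^\T f)(y).
\]
The function $\psi$ is bounded and uniformly continuous. From $x'=f(x)$ we get
$\psi(t,x(t))=\ell(t)$.

Apply \eqref{variation} along $z_\lambda=\hat x^{(i)}+\lambda a_i\epsilon_i$,
$0\le\lambda\le1$. The part $\lambda a_i'\epsilon_i$ of $z_\lambda'$ contributes
nothing, again because $\epsilon_i^\T\Omega\epsilon_i=0$. Thus
\[
S(\hat x)-S(\hat x^{(i)})=\int_0^1\!\!\int a_i\epsilon_i^\T
\bigl\{\psi(t,z_\lambda)+w\,\Omega(z_\lambda)(m'-x'+Z^{(i)\prime})\bigr\}\dd t\dd\lambda .
\]
Antisymmetry also gives
\[
Q_n-Q_n^{(i)}=\int a_i\epsilon_i^\T w\,\Omega(x)Z^{(i)\prime}\dd t
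-\frac12\int\epsilon_i^\T w\,\Omega(x)(a_iZ^{(i)})'\dd t .
\]
Only indices with $t_i$ within distance $b$ of the support of $w$ matter. For
these, $\int a_i=\Delta_i$ and $\int(a_iZ^{(i)})'=0$. Therefore
\begin{equation}\label{increment}
T-T^{(i)}=\int_0^1\!\!\int a_i\epsilon_i^\T\zeta_i(t,\lambda)\dd t\dd\lambda
+\frac12\int\epsilon_i^\T\bigl\{w\,\Omega(x)-w(t_i)\Omega(x(t_i))\bigr\}(a_iZ^{(i)})'\dd t,
\end{equation}
with
\[
\zeta_i=\psi(t,z_\lambda)-\ell(t_i)+w\,\Omega(z_\lambda)(m'-x')
+w\bigl(\Omega(z_\lambda)-\Omega(x)\bigr)Z^{(i)\prime}.
\]

\emph{Step 3: the variance.} All bounds in this step are uniform in $i$,
$\lambda$ and $|t-t_i|\le b$. We have $z_\lambda(t)-x(t)\to0$ in $L_2$. Hence
the bounded variables $\psi(t,z_\lambda)-\ell(t_i)$ and
$\Omega(z_\lambda)-\Omega(x)$ tend to zero in probability. The variables
\[
|\epsilon_i|^2\qquad\text{and}\qquad|\epsilon_i|^2\cdot nb^3|Z^{(i)\prime}(t)|^2
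\]
are uniformly integrable. For the second, the two factors are independent and
each is uniformly integrable by Lemma \ref{moments}. Moreover,
$m'-x'=o(1+(nb^3)^{-1/2})$, and $\Omega\equiv0$ for a system of gradient type.
It follows that $\|\epsilon_i^\T\zeta_i\|_{L_2}=o(\sqrt n\,r_n)$. Since
$\int|a_i|\lesssim1/n$, Minkowski's inequality shows that the first term in
\eqref{increment} has $L_2$-norm $o(r_n/\sqrt n)$.

The second term vanishes for a system of gradient type. Otherwise the matrix in
braces is $o(1)$, and
\[
\int\|(a_iZ^{(i)})'\|_{L_2}\dd t\lesssim n^{-1}(nb^3)^{-1/2}.
\]
As $\epsilon_i$ is independent of $Z^{(i)}$, this term also has $L_2$-norm
$o(r_n/\sqrt n)$.

The Efron--Stein inequality \cite{ES,Steele} states that
$\Var T\le\sum_i\E(T-T^{(i)})^2$ whenever $T$ is a square integrable function
of independent variables and $T^{(i)}$ does not depend on the $i$th of them.
This proves \eqref{varT}.
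\end{proof}

\begin{proof}[Proof of Proposition \ref{random}]
We have $Q_{n,k}=\sum_{i<j}\epsilon_i^\T C^k_{ij}\epsilon_j$, where
\[
C^k_{ij}=\frac12\int w\,\Omega_k(x)(a_ia_j'-a_ja_i')\dd t.
\]
This matrix vanishes if $|t_i-t_j|>2b$. By uniform continuity of
$w\Omega_k(x)$,
\begin{equation}\label{Cij}
C^k_{ij}=\frac{\Delta_i\Delta_j}{b^2}
\Bigl\{\widetilde K\Bigl(\frac{t_i-t_j}b\Bigr)w(t_i)\Omega_k(x(t_i))+o(1)\Bigr\},
\end{equation}
uniformly in $i$ and $j$. Terms of $L_n$ and $Q_n$ with different index sets are
centred and uncorrelated, and
\[
\Cov(Q_{n,k},Q_{n,l})=\sum_{i<j}\tr\bigl(C^k_{ij}\Sigma(C^l_{ij})^\T\Sigma\bigr).
\]
The moment bounds now follow from \eqref{weights}. Part (i) follows by
convergence of Riemann sums, the factor $1/2$ coming from $i<j$.

For (ii), choose an interval $I$ on which $|w\Omega_k(x)|$ is bounded away from
zero, and an interval $I'\subset(-2,0)$ on which $|\widetilde K|$ is. Let
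$\mathcal P$ be the set of pairs with $t_i\in I$ and $(t_i-t_j)/b\in I'$. Then
$\sum_{\mathcal P}\Delta_i\Delta_j\gtrsim b$. By \eqref{weights}, the pairs with
$\min(\Delta_i,\Delta_j)<\rho/n$ contribute $O(\rho b)$ to this sum. Taking
$\rho$ small gives $\sum_{\mathcal P}\Delta_i^2\Delta_j^2\gtrsim b/n^2$. Since
$\tr(C\Sigma C^\T\Sigma)\gtrsim|C|^2$, (ii) follows from \eqref{Cij}.

For (iii) we may assume $\sigma_*>0$. Replacing each $\epsilon_i$ by
$\epsilon_i^\circ$ changes $u^\T(L_n+Q_n)/r_n$ by $O(\rho)$ in $L_2$. It
therefore suffices to prove normal approximation for bounded errors. Let $X_l$
be the sum of those terms of $u^\T(L_n+Q_n)/r_n$ whose smallest index $i$ has
$2lb\le t_i<2(l+1)b$. The $X_l$ are centred and $1$-dependent. Lemma
\ref{moments} gives $\|X_l\|_{L_3}\lesssim\sqrt b$, so
$\sum_l\E|X_l|^3\lesssim\sqrt b\to0$. By Theorem 2.6 of \cite{CS}, a sum of
centred $1$-dependent variables with variance one is within Kolmogorov distance
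$C\sum_l\E|X_l|^3$ of the standard normal law, with $C$ an absolute constant.
Applying this after standardisation proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{bias}]
We again fix a component and drop its index.

(i) Write
\begin{equation}\label{nu}
\mu_n=\nu_n+\int w\,\E\bigl[g(\hat x)^\T(m'-f(\hat x))\bigr]\dd t,\qquad
\nu_n=\int w\,\E\bigl[g(\hat x)^\T Z'\bigr]\dd t .
\end{equation}
Taylor's formula gives
\[
g(\hat x)^\T(m'-f(\hat x))=g(x)^\T\bigl\{m'-x'-A(\hat x-x)\bigr\}
+O\bigl(|\hat x-x|\,|m'-x'|+|\hat x-x|^2\bigr).
\]
Since $\gamma\le1/3$, we have $|m'-x'|\lesssim b$ and
$\|\hat x-x\|_{L_2}\lesssim b^\alpha+(nb)^{-1/2}\lesssim b$. After integration
by parts, Proposition \ref{smoother} gives
\[
\mu_n-\nu_n=\int\ell^\T(m-x)\dd t+O\bigl(b^{\alpha+1}+\sqrt{b/n}\bigr)
=b^\alpha B+o(b^\alpha+n^{-1/2}).
\]

To bound $\nu_n$ under $(\mathrm H_\beta)$, define for $y\in\R^d$ and $a\in\R$
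\[
h(y,a)=\E\bigl[g(y+a\epsilon_1)^\T\epsilon_1\bigr]
=a\int_0^1\E\bigl[\epsilon_1^\T\partial g(y+\lambda a\epsilon_1)\epsilon_1\bigr]\dd\lambda .
\]
Then $|h(y,a)|\lesssim|a|$ and
$|h(y,a)-h(\bar y,a)|\lesssim|a|\,|y-\bar y|^\beta$. By independence,
\[
\nu_n=\sum_i\int w\,a_i'\,\E h(\hat x^{(i)},a_i)\dd t.
\]
The function $a_i'h(x(t_i),a_i)$ is the derivative of a function of $a_i$, and
$a_i$ vanishes at $t_i\pm b$. Its integral is therefore zero. We may thus
subtract $w(t_i)a_i'h(x(t_i),a_i)$ from the $i$th integrand. For $|t-t_i|\le b$
we have $|w(t)-w(t_i)|\lesssim b$ and $\E|\hat x^{(i)}(t)-x(t_i)|\lesssim b$.
Jensen's inequality and \eqref{weights} give
\[
|\nu_n|\lesssim b^\beta\sum_i\int|a_ia_i'|\dd t\lesssim n^{-1}b^{\beta-2}.
\]

Now let $t_i=i/n$. Reversing the order of the errors around the index $i$ shows
that $(Z,Z')(t_i-s)$ has the same law as $(Z,-Z')(t_i+s)$, for $t_i$ near the
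support of $w$ and $|s|\le1/(2n)$. Hence
\[
\int_{|t-t_i|\le1/(2n)}w(t_i)\,\E\bigl[g(m(t_i)+Z(t))^\T Z'(t)\bigr]\dd t=0 .
\]
The functions $w$, $g$ and $m$ have bounded derivatives. So this integrand
differs from that of $\nu_n$ by $O(n^{-1}\E|Z'(t)|)=O(n^{-1})$. Summing over $i$
gives $\nu_n=O(n^{-1})$.

(ii) Let $v_0$ be the potential of $g$. Integration by parts gives
\begin{equation}\label{potential}
S(z)=-\int\Psi(t,z(t))\dd t,\qquad\Psi(t,y)=w'(t)v_0(y)+w(t)g(y)^\T f(y).
\end{equation}
Under $(\mathrm H_1)$ the gradient of $\Psi$ in $y$ is bounded and Lipschitz,
uniformly in $t$. Since $S(x)=0$, we obtain
$|\mu_n|\lesssim\sup_{[\delta,1-\delta]}(|m-x|+\E|\hat x-x|^2)$. Proposition
\ref{smoother} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all three cases $\hat\theta_n$ is consistent by Proposition
\ref{consistency}, and $r_n\asymp n^{-1/2}$. In case (c) we have $Q_n=0$. Note
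that $n^{-1}b^{\beta-2}=O(n^{-1/2})$ precisely when $\gamma\le1/(4-2\beta)$.
Propositions \ref{random} and \ref{bias} now show that $\mu_n$, $L_n$ and $Q_n$
are $O_P(n^{-1/2})$. When the inequalities are strict, $\mu_n$ and $Q_n$ are
$o_P(n^{-1/2})$. The first two assertions follow from \eqref{rep}.

In the setting of \eqref{limit}, $\sqrt n\mu_n\to c_1B$. Proposition
\ref{random} and the Cram\'er--Wold device give
$\sqrt n(L_n+Q_n)\rightsquigarrow N(0,V_1+c_2V_2)$, and \eqref{rep} yields
\eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that \eqref{rootn} holds. Then $\hat\theta_n$ is consistent and
\eqref{rep} applies.

In situation (ii) we have $\sqrt n\,r_n\to\infty$, so the left-hand side of
\eqref{rep} is $o_P(r_n)$. Thus $(L_n+Q_n)/r_n$ differs from a deterministic
sequence by $o_P(1)$. But by Proposition \ref{random} its $k$th component has a
nondegenerate normal limit along a subsequence. This is a contradiction.

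In the other situations $r_n\asymp n^{-1/2}$, and \eqref{rep} forces
$\mu_n=O(n^{-1/2})$. We show that this is false.

(i) Here $\gamma<1/4$, and Proposition \ref{bias} with $\beta=0$ gives
$\mu_n=b^\alpha(B+o(1))$. Since $\sqrt n\,b^\alpha\to\infty$, we are done.

(iii) Take $d=2$, $\Theta=[-1/2,1/2]$, $\theta=0$, $\xi=0$ and
\begin{equation}\label{rough}
F(y,\eta)=\Bigl(1+\eta,\ \sum_{j\ge1}2^{-j(2+\beta)}
\cos(2^jy_1)\sin(2^jy_2)\sin(2^j\eta)\Bigr)^\T .
\end{equation}
The second derivatives of $F$ are $\beta$-H\"older, because
$\sum_j2^{-j\beta}\min(1,2^jr)\lesssim r^\beta$. For every $\eta$ the solution is
$((1+\eta)t,0)^\T$. Also $M(\eta)=\eta^2\int w$, $J=\int w$, and
\[
\operatorname{div}g(x(t))=\sum_{j\ge1}2^{-j\beta}\cos(2^jt).
\]
Let $\rho\in(0,1)$ be a small constant, to be chosen below. Let $\omega$ be the
power of two with $\rho/2<\omega b\le\rho$. Define the design by
\begin{equation}\label{roughdesign}
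\int_0^{t_i}\frac{\mathrm ds}{2+\sin\omega s}=\frac{i\,d_n}n,\qquad
d_n=\int_0^1\frac{\mathrm ds}{2+\sin\omega s}\in[1/3,1].
\end{equation}
Then $\Delta_i=d_nn^{-1}(2+\sin\omega s_i)$ for some $s_i\in[t_{i-1},t_i]$. In
particular $1/(3n)\le\Delta_i\le3/n$. Approximating the sum by an integral, we
find for $t\in[\delta,1-\delta]$
\begin{align*}
\sum_ia_i(t)a_i'(t)
&=\frac{d_n}{2n}\int(2+\sin\omega s)(K_b^2)'(t-s)\dd s+O(n^{-2}b^{-3})\\
&=\frac{k_n\omega}{nb}\cos\omega t+O(n^{-1}),
\end{align*}
where $k_n=\frac12d_n\int K(u)^2\cos(\omega bu)\dd u\ge\frac1{12}\int K^2$.
Gaussian integration by parts gives
\[
\E\bigl[g(\hat x)^\T Z'\bigr]=\Bigl(\sum_ia_ia_i'\Bigr)\E\operatorname{div}g(\hat x).
\]
Since $\E|\hat x-x|\lesssim b$, we have
$\E\operatorname{div}g(\hat x)=\operatorname{div}g(x)+O(b^\beta)$, with a
constant independent of $\rho$. As $w\in C^1$,
\[
\int w\cos(\omega t)\cos(2^jt)\dd t=\tfrac12\,1_{[2^j=\omega]}\int w+O(1/\omega),
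\]
uniformly in $j$. Inserting these facts in \eqref{nu} yields
\[
\nu_n=\frac{k_n\omega}{nb}
\Bigl\{\tfrac12\omega^{-\beta}\int w+O(b^\beta)+O(1/\omega)\Bigr\}+O(n^{-1}).
\]
We have $\omega^{-\beta}\ge\rho^{-\beta}b^\beta$ and $1/\omega=o(b^\beta)$. So the
first term in braces dominates if $\rho$ is small enough. Then
$\nu_n\gtrsim n^{-1}b^{\beta-2}$, and $\sqrt n\,\nu_n\to\infty$. Since
$\gamma>1/4$, also $b^\alpha=o(n^{-1/2})$. Hence $\sqrt n\,\mu_n\to\infty$.

(iv) In \eqref{potential} the function $\Psi$ is smooth in $y$ and equals
$(w'/2+w)y^2$ near the trajectory. The sum defining $m$ is now a trapezoidal
rule, so $m-x=O(b^2+(nb)^{-2})=o(1/(nb))$. Moreover,
$\E Z^2=(\int K^2+o(1))/(nb)$ and $\E|Z|^3=O((nb)^{-3/2})$. Taylor's formula and
$\int w'=0$ give
\[
\mu_n=-\frac1{nb}\Bigl(\int K^2\int w+o(1)\Bigr),
\]
and $\sqrt n|\mu_n|\to\infty$.

It remains to deduce the final assertions. We use standard normal errors.
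For $\gamma>1/3$ in cases (a) and (b), apply (ii) to
$x'=\theta(-x_2,x_1)^\T$ with $\xi=(1,0)^\T$ and $t_i=i/n$. For
$\gamma^*<\gamma\le1/3$ in case (a), apply (iii) with an exponent slightly
larger than $\beta$. Case (c) is covered by (iv). Finally, the equation
$x'=-\theta x^2$ with $\theta=\xi=1$, $\Theta=[1/2,2]$ and $t_i=i/n$ belongs to
all three cases. Here $x(t)=1/(1+t)$ and
\[
B=\kappa\int wG\bigl(x^{(\alpha+1)}-Ax^{(\alpha)}\bigr)\dd t
=\kappa(-1)^\alpha\alpha!\,(\alpha-1)\int wx^{\alpha+4}\dd t .
\]
This is nonzero when $\kappa\ne0$, so (i) applies. In all these models the gaps
lie between $1/(3n)$ and $3/n$, and the solutions are unique and infinitely
differentiable for all parameter values, as \cite{GK} requires.
\end{proof}

\begin{proof}[Proof of Theorem \ref{efficient}]
A subscript $i$ on $x,A,G,s$ denotes the value at $t_i$. For sequences, write
$\langle y,z\rangle=n^{-1}\sum_{i=1}^ny_i^\T z_i$ and
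$\|y\|^2=\langle y,y\rangle$.

\emph{Step 1: summation by parts.} For sequences with $\varphi_{n+1}=0$, put
\[
(D\varphi)_i=n(\varphi_i-\varphi_{i+1}-\Delta_iA_i^\T\varphi_i),
\]
and define $\tilde D$ likewise with $\tilde A_i$. The discrete Gronwall
inequality, applied backwards from $n+1$, shows that $D$ is invertible and
\begin{equation}\label{gronwall}
\max_i|\varphi_i|\le\sum_i|\varphi_i-\varphi_{i+1}|\lesssim\|D\varphi\|.
\end{equation}
For any $z_0,\ldots,z_n$,
\begin{equation}\label{parts}
\sum_{i=1}^n\varphi_i^\T(z_i-z_{i-1}-\Delta_iA_iz_i)
=\langle D\varphi,z\rangle-\varphi_1^\T z_0 .
\end{equation}
Let $X$ solve $X'=AX$ with $X(0)=I_d$. If $\xi$ is unknown, the definition of $s$
means that $\langle s,X\rangle=0$. Since $X^{-1}$ is bounded, so is
$\langle X,X\rangle^{-1}$. Hence $s$ is bounded in $C^2$, uniformly in $n$.
Taking $z=s$ in \eqref{parts} gives
\begin{equation}\label{sens}
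\sum_i\Delta_i\varphi_i^\T G_i=\langle D\varphi,s\rangle+O(\|D\varphi\|/n)
\qquad\text{whenever }\varphi_1^\T s(0)=0 .
\end{equation}
This applies to every $\varphi\in\Phi_N$.

It also applies to $\varphi_i=w(t_i)G_iu$ with $|u|=1$, for which
$\|D\varphi\|=O(1)$. The Cauchy--Schwarz inequality then yields
$u^\T Ju+o(1)\lesssim(u^\T\mathcal I_nu)^{1/2}$, uniformly in $u$. Thus
$\mathcal I_n^{-1}=O(1)$.

\emph{Step 2: approximation.} Let $\Pi$ be the orthogonal projection onto
$D\Phi_N$. We claim that, for every column $\sigma$ of $s$,
\begin{equation}\label{approx}
\|\sigma-\Pi\sigma\|\lesssim1/N .
\end{equation}
Let $\varphi^*=D^{-1}\sigma$. This sequence is bounded, and
$\varphi^*_i-\varphi^*_{i+1}=\sigma_i/n+\Delta_iA_i^\T\varphi_i^*$. The sequences
$\sigma_i$ and $A_i^\T\varphi_i^*$ have increments $O(1/n)$, so they vary by
$O(1/N)$ within a block. Replace each by its first value in the block. This
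changes every increment of $\varphi^*$ by $O(1/(nN))$ and defines a sequence
$\varphi$, which lies in $\Phi_N$ if $\xi$ is known.

If $\xi$ is unknown, \eqref{parts} with $z=X$ and $\langle\sigma,X\rangle=0$
give $\varphi^*_1=O(1/n)$. Hence $\varphi_1=O(1/N)$. Subtracting $\varphi_1/n$
from every increment is a further change of order $1/(nN)$ and produces an
element of $\Phi_N$. In both cases the element obtained satisfies
$\|D\varphi-\sigma\|\lesssim1/N$, which proves \eqref{approx}.

\emph{Step 3: the effect of the preliminary estimators.} By \eqref{pilot},
$\max_i|e_i|\convp0$. We may therefore use bounds on the derivatives of $F$ in a
compact neighbourhood of $x([0,1])\times\{\theta\}$. The following estimates are
uniform over $\varphi\in\Phi_N$ with $\|D\varphi\|=1$. From \eqref{pilot},
\eqref{gronwall} and \eqref{sens},
\begin{equation}\label{perturb}
\|\tilde D\varphi-D\varphi\|=o_P(n^{-1/4}),\qquad
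\sum_i\Delta_i\varphi_i^\T\tilde G_i=\langle D\varphi,s\rangle+o_P(n^{-1/4}).
\end{equation}
With $\epsilon_0=0$, Taylor's formula gives
\[
R_i(\theta)=\epsilon_i-\epsilon_{i-1}-\Delta_iA_i\epsilon_i
-\Delta_i(\tilde A_i-A_i)\epsilon_i
+\Delta_i\,O\bigl(n^{-1}+|e_i|^2+|\tilde\theta-\theta|^2\bigr).
\]
The last term contributes $o_P(n^{-1/2})$ to $\sum_i\varphi_i^\T R_i(\theta)$.

To treat the preceding term, let $\tilde H_i$ be the average of
$F_{xx}(\cdot,\tilde\theta)$ over the segment $[\tilde x_{i-1},\tilde x_i]$, and
let $H_i$ be the average of $F_{xx}(\cdot,\theta)$ over $[x_{i-1},x_i]$. The
increments of $\tilde A_i-A_i$ are
\[
\tilde H_i[e_i-e_{i-1}]+(\tilde H_i-H_i)[x_i-x_{i-1}],
\]
and $\max_i|\tilde H_i-H_i|\convp0$. By \eqref{pilot} and \eqref{gronwall}, the
maximum and the total variation of the sequence $\varphi_i^\T(\tilde A_i-A_i)$
are therefore $o_P(1)$. Lemma \ref{moments} gives
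$\max_j|\sum_{i\le j}\Delta_i\epsilon_i|=O_P(n^{-1/2})$. Summation by parts shows
that this term also contributes $o_P(n^{-1/2})$. By \eqref{parts},
\begin{equation}\label{score}
\sum_i\varphi_i^\T R_i(\theta)=\langle D\varphi,\epsilon\rangle+o_P(n^{-1/2}).
\end{equation}

\emph{Step 4: the expansion.} Choose a deterministic basis $(\varphi^j)$ of
$\Phi_N$ such that the $D\varphi^j$ are orthonormal. Define matrices
$\tilde\Gamma,\tilde P,P$ and vectors $\mathcal R,\mathcal E$ by their entries or
rows:
\begin{gather*}
\tilde\Gamma_{jl}=\langle\tilde D\varphi^j,\tilde D\varphi^l\rangle,\qquad
\tilde P_j=\sum_i\Delta_i(\varphi^j_i)^\T\tilde G_i,\qquad
\mathcal R_j=\sum_i(\varphi^j_i)^\T R_i(\theta),\\
P_j=\langle D\varphi^j,s\rangle,\qquad
\mathcal E_j=\langle D\varphi^j,\epsilon\rangle .
\end{gather*}
Because \eqref{perturb} and \eqref{score} are uniform in $\varphi$, they say that
\[
|\tilde\Gamma-I|+|\tilde P-P|=o_P(n^{-1/4}),\qquad
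|\mathcal R-\mathcal E|=o_P(n^{-1/2}).
\]
Also $|P|=O(1)$ and $\E|\mathcal E|^2\lesssim N/n\le n^{-1/2}$. By
\eqref{approx},
\[
P^\T P=\langle\Pi s,\Pi s\rangle=\mathcal I_n+o(1),\qquad
P^\T\mathcal E=\langle\Pi s,\epsilon\rangle=\langle s,\epsilon\rangle+o_P(n^{-1/2}).
\]
Up to the factor $n$, the criterion in \eqref{bar} is the quadratic form of
$\tilde\Gamma^{-1}$ evaluated at $\mathcal R-\tilde P(\eta-\theta)$. With
probability tending to one it therefore has a unique minimiser, and
\begin{equation}\label{gls}
\bar\theta_n-\theta
=(\tilde P^\T\tilde\Gamma^{-1}\tilde P)^{-1}\tilde P^\T\tilde\Gamma^{-1}\mathcal R
=\bigl(\mathcal I_n+o_P(1)\bigr)^{-1}\bigl(\langle s,\epsilon\rangle+o_P(n^{-1/2})\bigr).
\end{equation}
This proves \eqref{effrep}.

\emph{Step 5: the SME as a starting value.} Let $1/6<\gamma<1/3$. For the stated
$\tilde x_i$, Proposition \ref{smoother} gives
\begin{gather*}
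\E\sum_i\Delta_i|e_i|^2\lesssim b^3+\frac1{nb}=o(n^{-1/2}),\\
\sum_{i\ge2}|e_i-e_{i-1}|\le\int_b^{1-b}|\hat x'-x'|\dd t+O(b)=o_P(1).
\end{gather*}
Propositions \ref{consistency}--\ref{bias} with $\beta=0$ give
$\hat\theta_n-\theta=O_P(n^{-1/2}+b^2+n^{-1}b^{-2})=o_P(n^{-1/4})$. Hence
\eqref{pilot} holds.
\end{proof}

\appendix
\section{Appendix: Auxiliary results}

\begin{lemma}\label{moments}
Let $\epsilon_i$ be i.i.d.\ and centred, and let $q\ge2$. For deterministic
scalars or row vectors $c_i$ and matrices $C_{ij}$,
\begin{gather*}
\Bigl\|\max_j\Bigl|\sum_{i\le j}c_i\epsilon_i\Bigr|\Bigr\|_{L_q}
\lesssim\|\epsilon_1\|_{L_q}\Bigl(\sum_i|c_i|^2\Bigr)^{1/2},\\
\Bigl\|\sum_{i<j}\epsilon_i^\T C_{ij}\epsilon_j\Bigr\|_{L_q}
\lesssim\|\epsilon_1\|_{L_q}^2\Bigl(\sum_{i<j}|C_{ij}|^2\Bigr)^{1/2},
\end{gather*}
with constants depending only on $q$ and $d$. If $\E|\epsilon_1|^2<\infty$, the
variables $|\sum_ic_i\epsilon_i|^2$ with $\sum_i|c_i|^2\le1$ are uniformly
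integrable.
\end{lemma}

\begin{proof}
For martingale differences $\chi_i$, the inequalities of Burkholder
\cite{Burkholder} and Minkowski give
\[
\Bigl\|\max_j\Bigl|\sum_{i\le j}\chi_i\Bigr|\Bigr\|_{L_q}
\lesssim\Bigl\|\Bigl(\sum_i|\chi_i|^2\Bigr)^{1/2}\Bigr\|_{L_q}
\le\Bigl(\sum_i\|\chi_i\|_{L_q}^2\Bigr)^{1/2}.
\]
One application proves the first bound, and two prove the second. By
\eqref{split}, $\sum_ic_i\epsilon_i$ is the sum of a variable bounded in $L_4$
and a variable of $L_2$-norm at most $\rho$. As $\rho$ is arbitrary, uniform
integrability follows.
\end{proof}

\begin{lemma}\label{line}
Let $\Theta_0$ be compact and let $\phi:\R^d\times\Theta_0\to\R^d$ be
continuous. Then
\[
\sup_{\eta\in\Theta_0}\Bigl|\int w\,\phi(\hat x,\eta)^\T\hat x'\dd t
-\int w\,\phi(x,\eta)^\T x'\dd t\Bigr|=o_P\bigl(1+(nb^3)^{-1/2}\bigr).
\]
The left-hand side is $o_P(1)$ if $\phi$ is the gradient in $y$ of a jointly
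continuous function $v(y,\eta)$.
\end{lemma}

\begin{proof}
Put $h_n=1+(nb^3)^{-1/2}$. By Proposition \ref{smoother},
$\int w|\hat x'|\dd t=O_P(h_n)$. Replacing $\phi(\hat x,\eta)$ by $\phi(x,\eta)$
therefore costs $o_P(h_n)$. Given $\rho>0$, smoothing in $t$ yields a function
$\phi_\rho(t,\eta)$ with bounded $t$-derivative that is uniformly within $\rho$
of $\phi(x(t),\eta)$. Then
\[
\Bigl|\int w\,\phi(x,\eta)^\T(\hat x'-x')\dd t\Bigr|
\le\rho\int w|\hat x'-x'|\dd t+\int|(w\phi_\rho)'|\,|\hat x-x|\dd t .
\]
The right-hand side is $\rho\,O_P(h_n)+o_P(1)$, uniformly in $\eta$, which proves
the first assertion. In the gradient case the difference equals
$-\int w'(v(\hat x,\eta)-v(x,\eta))\dd t$, which is uniformly $o_P(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Bellman, R. and Kalaba, R. (1965). \emph{Quasilinearization and
Nonlinear Boundary-Value Problems}. New York: Elsevier.

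\bibitem{BR} Bellman, R. and Roth, R.S. (1971). The use of splines with unknown
end points in the identification of systems. \emph{J. Math. Anal. Appl.}
\textbf{34} 26--33.

\bibitem{BG} Bhaumik, P. and Ghosal, S. (2014). Bayesian estimation in
differential equation models. arXiv:1403.0609.

\bibitem{BMD} Bortz, D.M., Messenger, D.A. and Dukic, V. (2023). Direct
estimation of parameters in ODE models using WENDy: Weak-form estimation of
nonlinear dynamics. \emph{Bull. Math. Biol.} \textbf{85} 110.

\bibitem{Brunel} Brunel, N.J-B. (2008). Parameter estimation of ODE's via
nonparametric estimators. \emph{Electron. J. Stat.} \textbf{2} 1242--1267.

\bibitem{BCA} Brunel, N.J-B., Clairon, Q. and d'Alch\'e-Buc, F. (2014).
Parametric estimation of ordinary differential equations with orthogonality
conditions. \emph{J. Amer. Statist. Assoc.} \textbf{109} 173--185.

\bibitem{Burkholder} Burkholder, D.L. (1973). Distribution function
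inequalities for martingales. \emph{Ann. Probab.} \textbf{1} 19--42.

\bibitem{CCJ13} Cattaneo, M.D., Crump, R.K. and Jansson, M. (2013). Generalized
jackknife estimators of weighted average derivatives. \emph{J. Amer. Statist.
Assoc.} \textbf{108} 1243--1256.

\bibitem{CCJ14} Cattaneo, M.D., Crump, R.K. and Jansson, M. (2014). Small
bandwidth asymptotics for density-weighted average derivatives.
\emph{Econometric Theory} \textbf{30} 176--200.

\bibitem{CS} Chen, L.H.Y. and Shao, Q.-M. (2004). Normal approximation under
local dependence. \emph{Ann. Probab.} \textbf{32} 1985--2028.

\bibitem{DG} Dattner, I. and Gugushvili, S. (2018). Application of one-step
method to parameter estimation in ODE models. \emph{Stat. Neerl.} \textbf{72}
126--156.

\bibitem{DK} Dattner, I. and Klaassen, C.A.J. (2015). Optimal rate of direct
estimators in systems of ordinary differential equations linear in functions of
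the parameters. \emph{Electron. J. Stat.} \textbf{9} 1939--1973.

\bibitem{ES} Efron, B. and Stein, C. (1981). The jackknife estimate of
variance. \emph{Ann. Statist.} \textbf{9} 586--596.

\bibitem{GK} Gugushvili, S. and Klaassen, C.A.J. (2012). $\sqrt n$-consistent
parameter estimation for systems of ordinary differential equations: bypassing
numerical integration via smoothing. \emph{Bernoulli} \textbf{18} 1061--1098.

\bibitem{HM} Hall, P. and Ma, Y. (2014). Quick and easy one-step parameter
estimation in differential equations. \emph{J. R. Stat. Soc. Ser. B}
\textbf{76} 735--748.

\bibitem{Jennrich} Jennrich, R.I. (1969). Asymptotic properties of non-linear
least squares estimators. \emph{Ann. Math. Statist.} \textbf{40} 633--643.

\bibitem{QZ} Qi, X. and Zhao, H. (2010). Asymptotic efficiency and
finite-sample properties of the generalized profiling estimation of parameters
in ordinary differential equations. \emph{Ann. Statist.} \textbf{38} 435--481.

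\bibitem{Ramsay} Ramsay, J.O., Hooker, G., Campbell, D. and Cao, J. (2007).
Parameter estimation for differential equations: A generalized smoothing
approach. \emph{J. R. Stat. Soc. Ser. B} \textbf{69} 741--796.

\bibitem{Rummel} Rummel, N., Becker, S., Messenger, D., Dukic, V. and Bortz, D.
(2025). Weak form estimation of nonlinear dynamics (WENDy) for
nonlinear-in-parameters ODEs. arXiv:2502.08881.

\bibitem{Steele} Steele, J.M. (1986). An Efron--Stein inequality for
nonsymmetric statistics. \emph{Ann. Statist.} \textbf{14} 753--758.

\bibitem{Varah} Varah, J.M. (1982). A spline least squares method for numerical
parameter estimation in differential equations. \emph{SIAM J. Sci. Statist.
Comput.} \textbf{3} 28--46.

\end{thebibliography}
\end{document}
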